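\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\xor}{\mathsf{xor}}
\newcommand{\tri}{\mathsf{tri}}
\newcommand{\motifs}[1]{\#\mathcal{M}(#1\to G)}
\newcommand{\motifprob}[1]{\#\textsc{HyperMotif}(#1)}

\title{Counting Hypergraph Motifs Without Bounding the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three connected hyperedges can intersect according to $26$ Venn diagrams. Krishnakumar and Roth showed that the occurrences of each diagram in a hypergraph with $m$ edges and rank $r$ can be counted in time $f(r)\cdot\Ot(m^2)$, where $f$ grows faster than exponentially. We study the problem without the assumption that the rank is small.

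We give algorithms with polynomial dependence on $r$ and truly subcubic dependence on $m$ for $22$ of the diagrams. For seven of them the factor $f(r)$ can be dropped altogether: they can be counted in time near-quadratic in the size of the input, and two of them in truly subquadratic time, with exponent $1.726$ in one case. Nine further diagrams can be counted with the matrix multiplication exponent $\omega\le 9/4$. Another six, including the sunflower with three petals, can be counted with exponent $6\omega/(\omega+3)\le 18/7$.

The remaining four diagrams have exactly the same exponent as counting orthogonal triples of Boolean vectors. Moreover, every diagram other than the two subquadratic ones is at least as hard as counting orthogonal pairs. Hence, unless orthogonal triples can be counted in truly subcubic time, we have found all diagrams that admit a truly subquadratic algorithm and all that admit a truly subcubic one.
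\end{abstract}

\section{Introduction}
Lee, Ko, and Shin~\cite{LKS} proposed to describe the local structure of a hypergraph by its \emph{hypergraph motifs}. Three edges divide their union into seven regions, and a \emph{Venn diagram} $\V$ records which regions are non-empty. Up to symmetry, $26$ diagrams arise from three distinct, connected edges; they are listed in Table~\ref{tab:diagrams}. The problem $\motifprob{\V}$ asks for the number $\motifs{\V}$ of three-element sets of edges of a hypergraph $G$ that have diagram~$\V$. Throughout, $G$ has $m$ edges, rank (maximum edge size) $r$, and size $N=\sum_{e\in E(G)}|e|\le rm$.

The algorithm of Lee et al.\ is cubic in the worst case. Paul-Pena, Surianarayanan, Chakrabarty, and Seshadhri~\cite{PSCS} achieve time $O(Nr^2\kappa^2)$ for a degeneracy parameter $\kappa$, which can be as large as $m$. Krishnakumar and Roth~\cite{KR} treat the rank as a parameter. Their main theorem gives time $f(r)\cdot\Ot(m^2)$ for every diagram, and $f(r)\cdot\Ot(m)$ for the \emph{degenerate} diagrams $\V_{15},\dots,\V_{26}$, in which one edge contains another. They exclude the latter running time for the other diagrams under the Triangle and Hyperclique Hypotheses.

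\paragraph*{The cost of the parameter}
The algorithms of~\cite{KR} run through all vertex partitions of patterns of rank $r$, so their function $f$ grows faster than exponentially. Already for edges of logarithmic size, the resulting bound is worse than brute force. We ask what can be achieved when $f$ is required to be a polynomial.

\subsection{Our Results}
Let $\omega$ be the exponent of matrix multiplication. It is now known that $\omega\le 9/4$~\cite{OAI,Pass}.

\begin{theorem}[Main Theorem, Upper Bounds]\label{thm:upper}
There is a $\delta>0$ such that, for every $\eps>0$, the problem $\motifprob{\V}$ can be solved on hypergraphs of arbitrary rank in time
\begin{enumerate}
\item[(a)] $O(N^{1.726})$ for $\V_{15}$;
\item[(b)] $O(N^{1.726}+m^{2-\delta})$ for $\V_4$;
\item[(c)] $\Ot(Nm)$ for $\V_{17},\V_{19},\V_{20},\V_{21},\V_{23}$;
\item[(d)] $\Ot(Nm^{\omega-1+\eps})$ for $\V_5,\V_6,\V_{11},\V_{16},\V_{18},\V_{22},\V_{24},\V_{25},\V_{26}$;
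\item[(e)] $\poly(r)\cdot m^{6\omega/(\omega+3)+\eps}$, and also $O(N^{(\omega+3)/2+\eps})$, for $\V_2,\V_3,\V_9,\V_{10},\V_{12},\V_{13}$.
\end{enumerate}
The algorithm in (b) is randomised with bounded error. All others are deterministic.
\end{theorem}

Thus the near-quadratic bound of~\cite{KR}, measured in the input size, holds with no factor $f(r)$ for the seven diagrams in (a)--(c). The exponents in (d) and (e) exceed $2$ with current bounds on $\omega$. Those algorithms are therefore meant for ranks at which $f(r)$ is prohibitive.

Several standard hardness assumptions have recently been refuted, including the Hyperclique Hypothesis~\cite{Fis,ALPPW} and the Exponential Time Hypothesis (see~\cite{KPSXZ}). We therefore state our lower bounds as unconditional relations between exponents. Let $\chi(\V)$ be the infimum of all $c\ge1$ such that $\motifprob{\V}$ has a bounded-error algorithm running in time $\poly(r)\cdot m^c$. Let $\ov_2$, $\ov_3$, $\xor$, and $\tri$ be the corresponding exponents for counting orthogonal pairs, orthogonal triples, solutions of 3XOR, and triangles in a graph with $m$ edges. They are defined in Section~\ref{sec:problems}.

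\begin{theorem}[Main Theorem, Lower Bounds]\label{thm:lower}
Let $\V$ be a Venn diagram.
\begin{enumerate}
\item[(a)] We have $\chi(\V)\le\ov_3$, with equality for $\V_1,\V_7,\V_8,\V_{14}$.
\item[(b)] If $\V\notin\{\V_4,\V_{15}\}$, then $\chi(\V)\ge\ov_2$.
\item[(c)] We have $\tri\le\chi(\V_{15})\le\chi(\V_4)=\xor$.
\end{enumerate}
\end{theorem}

The statement $\ov_3=3$ follows from the 3-Orthogonal Vectors Hypothesis in moderate dimension (cf.~\cite{GIKW}), which to our knowledge remains open.

\begin{corollary}[Dichotomies Without a Parameter]\label{cor:dichotomy}
Assume $\ov_3=3$, and let $\V$ be a Venn diagram.
\begin{enumerate}
\item $\motifprob{\V}$ has a bounded-error algorithm with running time $O(N^{c})$ for some $c<2$ if and only if $\V\in\{\V_4,\V_{15}\}$.
\item It has such an algorithm for some $c<3$ if and only if at least two regions of $\V$ are empty.
\end{enumerate}
Moreover, the exponent $2$ in Theorem~\ref{thm:upper}(c) is optimal.
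\end{corollary}

This classification cuts across the parameterised one. For example, under the same assumption, the non-degenerate diagram $\V_4$ is strictly easier than the chain $\V_{20}$ of three nested edges.

Our reductions also limit how far the function $f$ in the near-linear bound of~\cite{KR} can be improved. They turn vectors of dimension $d$ into edges of size at most $d+4$, and graphs into hypergraphs of logarithmic rank. Suppose that $f(r)=2^{o(r)}$ were possible for a single degenerate diagram. Then either orthogonal pairs in dimension $O(\log m)$, or triangles in $m$-edge graphs, could be counted in time $m^{1+o(1)}$.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
 & non-empty regions & empty regions & $\chi(\V)$ at least & $\chi(\V)$ at most\\
\midrule
$\V_{15}$ & 12, 23 & 1, 2, 3, 13, 123 & $\tri$ & $1.726$\\
\midrule
$\V_{4}$ & 12, 13, 23 & 1, 2, 3, 123 & $\xor$ & $\xor<2$\\
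\midrule
$\V_{17}$ & 3, 12, 23 & 1, 2, 13, 123 & $\ov_2$ & $2$\\
$\V_{19}$ & 1, 2, 123 & 3, 12, 13, 23\\
$\V_{20}$ & 1, 12, 123 & 2, 3, 13, 23\\
$\V_{21}$ & 1, 2, 12, 123 & 3, 13, 23\\
$\V_{23}$ & 12, 23, 123 & 1, 2, 3, 13\\
\midrule
$\V_{5}$ & 1, 2, 3, 12, 23 & 13, 123 & $\ov_2$ & $\omega\le 9/4$\\
$\V_{6}$ & 1, 3, 12, 23 & 2, 13, 123\\
$\V_{11}$ & 1, 3, 12, 23, 123 & 2, 13\\
$\V_{16}$ & 2, 12, 23 & 1, 3, 13, 123\\
$\V_{18}$ & 2, 3, 12, 23 & 1, 13, 123\\
$\V_{22}$ & 1, 3, 12, 123 & 2, 13, 23\\
$\V_{24}$ & 2, 12, 23, 123 & 1, 3, 13\\
$\V_{25}$ & 3, 12, 23, 123 & 1, 2, 13\\
$\V_{26}$ & 2, 3, 12, 23, 123 & 1, 13\\
\midrule
$\V_{2}$ & 1, 3, 12, 13, 23 & 2, 123 & $\ov_2$ & $6\omega/(\omega+3)\le 18/7$\\
$\V_{3}$ & 3, 12, 13, 23 & 1, 2, 123\\
$\V_{9}$ & 3, 12, 13, 23, 123 & 1, 2\\
$\V_{10}$ & 12, 13, 23, 123 & 1, 2, 3\\
$\V_{12}$ & 1, 2, 3, 12, 123 & 13, 23\\
$\V_{13}$ & 1, 2, 3, 123 & 12, 13, 23\\
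\midrule
$\V_{1}$ & 1, 2, 3, 12, 13, 23 & 123 & $\ov_3$ & $\ov_3\le3$\\
$\V_{7}$ & all & none\\
$\V_{8}$ & 1, 3, 12, 13, 23, 123 & 2\\
$\V_{14}$ & 1, 2, 3, 12, 23, 123 & 13\\
\bottomrule
\end{tabular}
\caption{The $26$ Venn diagrams, numbered as in~\cite{KR}. Region $12$, for example, stands for $(e_1\cap e_2)\setminus e_3$. The bounds in the first row of a group apply to the whole group.}
\label{tab:diagrams}
\end{table}

\paragraph*{Closest earlier work}
Our proofs pass through problems in which a fixed Boolean relation must hold in every coordinate of three vectors. Bringmann, Fischer, and K\"unnemann~\cite{BFK} determined which of these can be decided in subcubic time, using triangle problems with sum and equality constraints. Majdoddin~\cite{Maj} recently determined which can be decided in subquadratic time in logarithmic dimension. Both classifications are conditional, and the positions of the two thresholds for these coordinatewise problems are due to those authors. We establish the thresholds for exact motif counts at arbitrary rank. Our main algorithmic contributions are the exponents $6\omega/(\omega+3)$ and $1.726$, which to our knowledge are new for the coordinatewise problems as well. For a different, vertex-based notion of motif, orthogonal vectors were used in~\cite{BCF} to prove a quadratic barrier for colour coding.

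\subsection{Technical Overview}
The homomorphism expansion in~\cite{KR} has a number of terms that grows with the rank. We use a basis of constant size instead. For a set $U$ of regions, let $T_U$ count the triples of edges in which every region outside $U$ is empty. A motif count is a linear combination of the $T_U$ with $U\subseteq\V$. Conversely, the terms we need can be isolated from a motif oracle by adding at most seven vertices.

Our algorithm for $T_U$ depends on the parities of the forbidden regions. If both parities occur, the condition is a single linear equation in the sizes of the edges and of their pairwise intersections. Matrix multiplication then applies.

The difficult case is that of three forbidden regions of the same parity, such as the sunflower condition $e_1\cap e_2=e_1\cap e_3=e_2\cap e_3$. If we colour every pair of edges by its intersection, we have to count monochromatic triangles. The standard method for this has exponent $(\omega+3)/2$~\cite{VWY}. We exploit that, once the three colours have the same size, it suffices to compare \emph{any two} of them. We may even use a different pair on each part of the vertex set. We cut the colour into three segments and let each corner of the triangle compare one segment. The cuts are placed as in a moving-knife procedure for fair division~\cite{DS}, so that $M$ relevant colours require only $M^{1/3}$ labels per corner.

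The diagram $\V_{15}$ describes an edge that is the disjoint union of two others. Kane and Tao~\cite{KT} bounded the number of such triples. In the spirit of worst-case optimal joins~\cite{NPRR}, we design a search in which their bound also applies to the intermediate states. For $\V_4$ we use the thin matrix products of Alman and Vassilevska Williams~\cite{AVW}.

\subsection{Conclusion and Future Work}
If $\ov_3=3$, our results locate the quadratic and cubic thresholds for all $26$ diagrams. They give the exact exponent for nine diagrams, and for nine more if $\omega=2$. They do not determine $\chi(\V)$ in every case. In particular, we do not know whether the six diagrams in Theorem~\ref{thm:upper}(e) can be counted with exponent $\omega$; for $\omega=2$ our bound is $12/5$. The exact values of $\chi(\V_4)$ and $\chi(\V_{15})$ are also open.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} fixes notation and states the results we use. Section~\ref{sec:basis} sets up the basis $T_U$, and Section~\ref{sec:algorithms} contains the algorithms for its terms. The main theorems are proved in Section~\ref{sec:proof}.

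\section{Preliminaries}\label{sec:prelims}
We write $[k]=\{1,\dots,k\}$, and we use $\uplus$ for disjoint union and $\triangle$ for symmetric difference. Algorithms run on a word RAM, and $\Ot$ hides factors polylogarithmic in the input size. The edges of a hypergraph are distinct non-empty sets, stored as sorted lists. Its vertices are $1,\dots,n$ with $n\le N$. We abbreviate $E=E(G)$.

\subsection{Regions and Venn Diagrams}
A \emph{region} is a non-empty set $J\subseteq[3]$, written without brackets. It is \emph{odd} or \emph{even} according to $|J|$. Let $Q$ be the set of all seven regions. Given a triple of sets $\vec e=(e_1,e_2,e_3)$, a vertex $v$ \emph{lies in region} $J$ if $\{i\mid v\in e_i\}=J$. The \emph{support} $\supp(\vec e)\subseteq Q$ consists of the regions in which some vertex lies.

We identify a Venn diagram with its set of non-empty regions, as given in Table~\ref{tab:diagrams}. Then $\motifs{\V}$ counts the three-element subsets of $E$ that have an ordering with support $\V$.

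A set $U\subseteq Q$ is \emph{separating} if the three sets $\{J\in U\mid i\in J\}$, for $i\in[3]$, are non-empty and pairwise distinct. A triple whose support contains a separating set consists of three distinct non-empty sets. All $26$ diagrams are separating.

\subsection{Problem Definitions}\label{sec:problems}
The problem $\#k$-OV receives sets $A_1,\dots,A_k\subseteq\{0,1\}^d$ of size at most $m$. It asks for the number of \emph{orthogonal} tuples in $A_1\times\dots\times A_k$, that is, tuples with no coordinate in which all $k$ vectors are~$1$. Allowing repeated vectors makes no difference: we can append to the vectors of $A_i$ their indices in binary, in new coordinates where the other lists are zero.

The problem \#3XOR receives sets $A_1,A_2,A_3\subseteq\F_2^d$ of size at most $m$. It asks for the number of triples in $A_1\times A_2\times A_3$ with sum zero.

We let $\ov_k$ and $\xor$ be the infima of all $c\ge1$ for which these problems have bounded-error algorithms running in time $\poly(d)\cdot m^c$. Likewise, $\tri$ is the infimum of all $c\ge1$ for which the triangles of an $m$-edge graph can be counted in bounded-error time $O(m^c)$. Trying every choice of the third vector shows that $\ov_3\le\ov_2+1$.

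\subsection{Results We Use}
Fix $\eps>0$. Triangles in a graph with $n$ vertices and $\ell$ edges can be counted in time $O(n^{\omega+\eps})$, and in time $O(\ell^{2\omega/(\omega+1)+\eps})$ by the algorithm of Alon, Yuster, and Zwick~\cite{AYZ}. Two $n\times n$ matrices of polynomials of degree at most $W\ge1$, with integer coefficients of logarithmic length, can be multiplied in time $\Ot(Wn^{\omega+\eps})$. We also need the following two theorems.

\begin{theorem}[{Kane and Tao~\cite[Theorem 1]{KT}}]\label{thm:KT}
Let $\mathcal F$ be a finite family of sets. The number of triples $(A,B,C)\in\mathcal F^3$ with $A\uplus B=C$ is at most $|\mathcal F|^{\theta}$, where $\theta=3/\log_3(27/4)=1.72598\ldots$
\end{theorem}

\begin{theorem}[Alman and Vassilevska Williams~\cite{AVW}]\label{thm:AVW}
There are constants $\alpha,\gamma\in(0,1/2]$ with the following property. Given $X\in\{0,1\}^{n\times D}$ and $Y\in\{0,1\}^{D\times n}$ with $D\le n^\alpha$, any prescribed set of at most $n^2/\sqrt D$ entries of the integer product $XY$ can be computed in time $\Ot(n^2/D^\gamma)$.
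\end{theorem}

Theorem~\ref{thm:AVW} is used only for Theorem~\ref{thm:upper}(b).

\section{A Basis of Constant Size}\label{sec:basis}

\begin{definition}[$T_U$]
For $U\subseteq Q$ and finite families $E_1,E_2,E_3$ of sets, which may overlap and may contain the empty set, let
\[T_U(E_1,E_2,E_3)=\#\{\vec e\in E_1\times E_2\times E_3\mid\supp(\vec e)\subseteq U\}\,.\]
The regions in $Q\setminus U$ are called \emph{forbidden}. We write $T_U(G)=T_U(E,E,E)$.
\end{definition}

\begin{lemma}\label{lem:expansion}
Let $\V$ be a Venn diagram, and let $a(\V)$ be the number of permutations of $[3]$ that fix $\V$. Then
\[a(\V)\cdot\motifs{\V}=\sum_{U\subseteq\V}(-1)^{|\V\setminus U|}\,T_U(G)\,.\]
\end{lemma}
\begin{proof}
By inclusion--exclusion, the right-hand side counts the triples in $E^3$ with support exactly $\V$. These consist of distinct edges, because $\V$ is separating. Each motif has $a(\V)$ orderings with support $\V$.
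\end{proof}

\subsection*{Isolating a Term}
The next lemma takes the place of the Dedekind interpolation used in~\cite{KR}.

\begin{lemma}\label{lem:isolation}
Let $\V$ be a Venn diagram and let $U\subseteq\V$ be separating. Let $E_1,E_2,E_3$ each consist of at most $m$ sets of size at most $r$. Then $T_U(E_1,E_2,E_3)$ can be computed in near-linear time with $O(1)$ calls to $\motifprob{\V}$. Each call is on a hypergraph with at most $3m$ edges and rank at most $r+4$.
\end{lemma}
\begin{proof}
Take a new vertex $z_J$ for each $J\in Q$. For $U\subseteq S\subseteq Q$, obtain $E_i^S$ from $E_i$ by adding to every member the vertices $z_J$ with $i\in J\in S$. There are at most four such vertices. The support of a triple $\vec e$ becomes $\supp(\vec e)\cup S$.

As $U$ is separating, the families $E_1^S,E_2^S,E_3^S$ are pairwise disjoint and consist of non-empty sets. We call the oracle on $\bigcup_{i\in I}E_i^S$ for every non-empty $I\subseteq[3]$. Inclusion--exclusion over $I$ gives the number of motifs with one edge from each family. This number is
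\[C_S=\#\{\vec e\in E_1\times E_2\times E_3\mid\supp(\vec e)\cup S\in\mathcal O\}\,,\]
where $\mathcal O$ is the set of images of $\V$ under permutations of $[3]$.

Now consider $\sum_{U\subseteq S\subseteq Q}(-1)^{|S|}C_S$. If $\supp(\vec e)$ contains a region $J\notin U$, then the contributions of $\vec e$ to $S$ and to $S\,\triangle\,\{J\}$ cancel. If $\supp(\vec e)\subseteq U$, then $\supp(\vec e)\cup S=S$. Since all members of $\mathcal O$ have size $|\V|$, such a triple contributes
\[(-1)^{|\V|}\cdot\#\{S\in\mathcal O\mid U\subseteq S\}\,.\]
This constant is non-zero because $U\subseteq\V$. Dividing by it yields $T_U(E_1,E_2,E_3)$.
\end{proof}

\section{Algorithms for the Basis}\label{sec:algorithms}
We often work in the complete tripartite graph on three disjoint copies $E_1,E_2,E_3$ of $E$. To distinguish it from $G$, we call its vertices \emph{nodes} and its edges \emph{links}. Its triangles are the triples in $E^3$. Intersections, unions, and differences along all links can be computed and sorted in total time $\Ot(Nm)$. Afterwards we may refer to these sets by integer names.

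\subsection{Warm up: Forbidden Regions of Both Parities}
The following argument uses the reduction from constraints of degree two to weighted triangles~\cite{Wil,BFK}.

\begin{lemma}\label{lem:mixed}
If $Q\setminus U$ contains an odd and an even region, then $T_U(G)$ can be computed in time $\Ot(Nm^{\omega-1+\eps})$.
\end{lemma}
\begin{proof}
Suppose that $z_0$ even and $z_1$ odd regions are forbidden. Define $q$ on the subsets of $[3]$ to be $z_1$ on forbidden even regions, $z_0$ on forbidden odd regions, and $0$ elsewhere. View $q$ as a multilinear polynomial on $\{0,1\}^3$. Its constant term is $q(\emptyset)=0$, and its coefficient of $x_1x_2x_3$ is $\sum_J(-1)^{3-|J|}q(J)=z_1z_0-z_0z_1=0$. Hence there are integer constants $c_i,c_{ij}$ such that
\begin{equation}\label{eq:weight}
\sum_{v}q(\{i\mid v\in e_i\})=\sum_ic_i|e_i|+\sum_{i<j}c_{ij}|e_i\cap e_j|\,.
\end{equation}
As $q$ is non-negative, this sum vanishes exactly if $\supp(\vec e)\subseteq U$.

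Restrict each $E_i$ to the edges with size in $[r_i,2r_i)$, where $r_i$ is a power of two. There are $O(\log^3N)$ cases. After renaming the indices we may assume $r_1\le r_2\le r_3$. Give the links $e_1e_2$, $e_1e_3$, and $e_2e_3$ the respective weights
\[c_1|e_1|+c_2|e_2|+c_{12}|e_1\cap e_2|\,,\qquad c_{13}|e_1\cap e_3|\,,\qquad c_3|e_3|+c_{23}|e_2\cap e_3|\,.\]
By~\eqref{eq:weight}, we have to count the triangles of weight zero. The first two weights have absolute value at most some $W=O(r_2)$. We can thus delete every link $e_2e_3$ whose weight exceeds $2W$ in absolute value.

Represent a remaining link of weight $w$ by the monomial $y^{w+2W}$. The required number is the coefficient of $y^{6W}$ in the trace of the product of the three resulting matrices. Both $E_2$ and $E_3$ have at most $\mu=\min\{m,\lfloor N/r_2\rfloor\}$ members. Splitting $E_1$ into $O(m/\mu)$ blocks of size at most $\mu$ gives running time
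\[\Ot\bigl(r_2\cdot(m/\mu)\cdot\mu^{\omega+\eps}\bigr)=\Ot\bigl(r_2\mu\cdot m\mu^{\omega-2+\eps}\bigr)\le\Ot(Nm^{\omega-1+\eps})\,.\qedhere\]
\end{proof}

\subsection{Two or Four Forbidden Regions of One Parity}
\begin{lemma}\label{lem:twofour}
If $Q\setminus U$ consists of two or four regions of the same parity, then $T_U(G)$ can be computed in time $\Ot(Nm)$.
\end{lemma}
\begin{proof}
Up to symmetry, two such regions are $\{13,23\}$, $\{1,2\}$, or $\{3,123\}$. They are empty exactly if, respectively,
\[e_1\cap e_3=e_2\cap e_3\,,\qquad e_1\setminus e_3=e_2\setminus e_3\,,\qquad e_1\cap e_3=e_3\setminus e_2\,.\]
For each $e_3$ we sort the $m$ left-hand sides and the $m$ right-hand sides, and we count the equal pairs.

Four such regions must be $\{1,2,3,123\}$, and they are empty exactly if $e_3=e_1\triangle e_2$. In this case we look up $e_1\triangle e_2$ in $E$ for every pair $(e_1,e_2)$.
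\end{proof}

\subsection{Three Forbidden Regions of One Parity: Sunflowers}
\begin{lemma}\label{lem:sunflower}
If $Q\setminus U$ consists of three regions of the same parity, then $T_U(G)$ can be computed in time $\poly(r)\cdot m^{6\omega/(\omega+3)+\eps}$. It can also be computed in time $\Ot(Nm+m^{(\omega+3)/2+\eps})$.
\end{lemma}

Up to symmetry there are three cases. In each, we assign to the link $e_ie_j$ a set $K_{ij}=K_{ji}$ of at most $2r$ vertices, called its \emph{colour}:
\[
\begin{array}{c|ccc}
Q\setminus U & K_{12} & K_{13} & K_{23}\\\hline
\{12,13,23\} & e_1\cap e_2 & e_1\cap e_3 & e_2\cap e_3\\
\{1,2,123\} & e_1\cap e_2 & e_1\setminus e_3 & e_2\setminus e_3\\
\{1,2,3\} & e_1\cup e_2 & e_1\cup e_3 & e_2\cup e_3
\end{array}
\]

\begin{lemma}\label{lem:colours}
Every triangle $\vec e$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\supp(\vec e)\subseteq U$ if and only if $K_{12}=K_{13}=K_{23}$.
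\item[(ii)] In that case, each vertex of the common colour belongs to at least two of $e_1,e_2,e_3$.
\item[(iii)] Let $X$ be any set of vertices. If the three sets $K_{ij}\cap X$ have the same size and two of them are equal, then all three are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
In each row of the table, a vertex belongs to some but not all of the colours exactly if it lies in a forbidden region. This gives (i). The common colour consists of region $123$ in the first row, of region $12$ in the second, and of the regions $12,13,23,123$ in the third. This gives (ii).

In the first two rows, each colour contains the intersection of the other two. In the third row, each colour is contained in the union of the other two. So if two of the sets $K_{ij}\cap X$ are equal, the third is comparable with them under inclusion. Equality of sizes then gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sunflower}]
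By (i), we have to count monochromatic triangles. The second bound follows by the method of~\cite{VWY}. The triangles of a colour with $\ell$ links can be counted, up to a factor $O(m^\eps)$, in time
\[\min\{m^\omega,\ell^{2\omega/(\omega+1)}\}\le\ell\cdot m^{(\omega-1)/2}\,,\]
and there are $3m^2$ links in total. We now prove the first bound. Let $L\ge1$ be an integer to be chosen later.

\medskip\noindent\emph{Step 1: Light colours.}
A colour is \emph{heavy at} a node $u$ if more than $2m/L^3$ of the $2m$ links at $u$ have this colour. Otherwise it is \emph{light at} $u$. At most $L^3$ colours are heavy at any one node. For each node $u$, we enumerate all pairs of links at $u$ that share a colour light at $u$. This takes total time $O(m^2+m^3/L^3)$. It finds every monochromatic triangle whose colour is light at one of its nodes, and we count the triangle at the first such node.

It remains to count the \emph{heavy triangles}: the monochromatic triangles whose colour is heavy at all three nodes. We treat each size $k\le2r$ of the colour separately. Let $\K_u$ be the set of colours of size $k$ that are heavy at $u$.

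\medskip\noindent\emph{Step 2: Placing two cuts.}
Regard a colour $K$ as the increasing string of its vertices, and let $K[j]$ be its prefix of length $j$. For a string $P$, let $w_u(P)$ be the number of members of $\K_u$ with prefix $P$. If $K\in\K_u$, then $w_u(K[j])$ is non-increasing in $j$, is at most $L^3$ for $j=0$, and equals $1$ for $j=k$. So we can define
\[a_u(K)=\min\{j\mid w_u(K[j])\le L^2\}\,,\qquad b_u(K)=\min\{j\mid w_u(K[j])\le L\}\,.\]

Consider a heavy triangle $(e_1,e_2,e_3)$ of colour $K$, and put $a_i=a_{e_i}(K)$ and $b_i=b_{e_i}(K)$. Let $p$ be the first index that maximises $a_i$. Among the other two indices, let $q$ be the first that maximises $b_i$, and let $s$ be the remaining one. The \emph{cuts} are $j_1=a_p$ and $j_2=\max\{j_1,b_q\}$. Thus
\begin{equation}\label{eq:cuts}
a_q\le j_1\le j_2\qquad\text{and}\qquad b_s\le j_2\,.
\end{equation}
The \emph{address} of a non-zero cut $j$ is the triple $(t_1,t_2,t_3)$, where $t_i$ is the position in $e_i$ of the $j$-th vertex of $K$, and $t_i=0$ if this vertex is not in $e_i$. By (ii), at least two entries of an address are non-zero.

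The \emph{type} of the triangle consists of $k$, the six numbers $a_i,b_i$, and the addresses of the non-zero cuts. It determines $p,q,s,j_1,j_2$. We go through all $O(r^{13})$ candidate types, admitting only addresses with at least two non-zero entries, and count the heavy triangles of each type.

Fix a type. A link of colour $K$ is \emph{compatible} if each of its two ends, say $u\in E_i$, satisfies the following: $K\in\K_u$, $a_u(K)=a_i$, $b_u(K)=b_i$, and for each non-zero cut $j$ the position in $u$ of the $j$-th vertex of $K$ is the $i$-th entry of the address. We have:
\begin{quote}
$(\ast)$ In a triangle of compatible links, the three colours have the same $j$-th vertex for each non-zero cut $j$.
\end{quote}
Indeed, if the $i$-th entry $t_i$ of the address is non-zero, then the $j$-th vertex of both colours at $e_i$ is the $t_i$-th vertex of $e_i$. This holds for two indices $i$, which relates all three colours.

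\medskip\noindent\emph{Step 3: Labels.}
Let $K$ be the colour of a compatible link at a node $u$. We define a label $\lambda_u(K)\in[L]$. All lists below are in lexicographic order.
\begin{itemize}
\item Let $u\in E_p$. If $j_1=0$, the label is $1$. Otherwise $w_u(K[j_1-1])>L^2$, since $j_1=a_u(K)$. List all strings $P$ of length $j_1-1$ with $w_u(P)>L^2$. There are at most $L$ of them, as $|\K_u|\le L^3$. The label is the position of $K[j_1-1]$ in this list.
\item Let $u\in E_q$. If $j_2=j_1$, the label is $1$. Otherwise $j_2=b_u(K)$, so $w_u(K[j_2-1])>L$. List all strings $P$ of length $j_2-1$ that have prefix $K[j_1]$ and satisfy $w_u(P)>L$. There are at most $L$ of them, as $w_u(K[j_1])\le L^2$ by~\eqref{eq:cuts}. The label is the position of $K[j_2-1]$ in this list.
\item Let $u\in E_s$. List the members of $\K_u$ with prefix $K[j_2]$. By~\eqref{eq:cuts} there are at most $L$ of them. The label is the position of $K$ in this list.
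\end{itemize}
Build a tripartite graph $H$ on the $3mL$ pairs consisting of a node and a label. For each compatible link $uv$ of colour $K$, join $(u,\lambda_u(K))$ to $(v,\lambda_v(K))$. Each link yields at most one edge of $H$. So the triangles of $H$ correspond bijectively to the triangles of compatible links in which, at every node, the two colours have the same label.

\medskip\noindent\emph{Step 4: Correctness.}
Every heavy triangle of the fixed type gives a triangle of $H$. Conversely, take a triangle of $H$, with nodes $e_1,e_2,e_3$ and colours $K_{12},K_{13},K_{23}$.

We first show that the three colours have the same prefix of length $j_1$. This is trivial if $j_1=0$. Otherwise, the label at $e_p$ shows that $K_{pq}[j_1-1]=K_{ps}[j_1-1]$. By $(\ast)$, the three colours have the same $j_1$-th vertex $x$. Each of them has exactly $j_1-1$ vertices in $X=\{v\mid v<x\}$, and two of them agree on $X$. By (iii), all three agree on $X$, as required.

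Next we show that they have the same prefix of length $j_2$. Suppose $j_2>j_1$. As $K_{pq}[j_1]=K_{qs}[j_1]$, the labels of these two colours at $e_q$ are positions in the same list. Hence $K_{pq}[j_2-1]=K_{qs}[j_2-1]$, and we apply $(\ast)$ and (iii) as before.

Finally, the labels of $K_{ps}$ and $K_{qs}$ at $e_s$ are now positions in the same list, so $K_{ps}=K_{qs}$. All three colours have size $k$, and (iii) with $X=V(G)$ shows that they are equal. By compatibility, the triangle is heavy and has the fixed type.

\medskip\noindent\emph{Running time.}
For each type we build $H$ in time $\poly(r)\cdot\Ot(m^2)$, using a prefix tree of each $\K_u$, and we count its triangles by matrix multiplication. The total time is
\[\poly(r)\cdot\Ot\bigl(m^3/L^3+(mL)^{\omega+\eps}\bigr)\,.\]
Choosing $L=\lceil m^{(3-\omega)/(3+\omega)}\rceil$ and rescaling $\eps$ proves the first bound.
\end{proof}

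\subsection{Disjoint Unions}
\begin{lemma}\label{lem:partition}
The triples $(A,B,C)\in E^3$ with $A\uplus B=C$ can be listed in time $O(N^{1.726})$.
\end{lemma}
\begin{proof}
Write each vertex as a block of $\ell=O(\log N)$ bits, and each edge as the concatenation of its blocks in increasing order. Store these strings in a binary prefix tree, which has at most $\ell N+1$ nodes. A prefix $u$ consists of some complete blocks, possibly followed by a non-empty incomplete block. Let $\varphi(u)$ be the set of all these blocks, regarded as bit strings. The map $\varphi$ is injective, because the complete blocks are sorted and the incomplete one is recognised by its length.

Call a triple of prefixes $(a,b,c)$ \emph{live} if $\varphi(a)\uplus\varphi(b)=\varphi(c)$. By Theorem~\ref{thm:KT}, applied to the image of $\varphi$, there are at most $(\ell N+1)^\theta=O(N^{1.726})$ live triples. If $c$ ends in an incomplete block, then exactly one of $a,b$ does, and it is the same block. Otherwise neither does.

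A \emph{move} from a live triple appends the same bit to $c$ and to one of $a,b$, provided that both new strings are in the tree. If one of $a,b$ ends in an incomplete block, that one must be extended. There are at most four moves from any triple.

Every move leads to a live triple. To see this, say that $a$ is extended. The sets $\varphi(a)$ and $\varphi(c)$ change in the same way, so we only have to check that the new last block is not in $\varphi(b)$. If it is incomplete, this holds because $\varphi(b)$ contains only complete blocks. If it is complete, it exceeds all earlier blocks of $c$, and these include $\varphi(b)$.

We explore all moves by depth-first search, starting from three empty prefixes. No triple is reached twice: the last block of $c$ lies in exactly one of $\varphi(a)$ and $\varphi(b)$, which determines the previous triple. Every solution $(A,B,C)$ is reached, by reading $C$ from left to right and copying each block to the edge that contains it. We report a triple whenever its three prefixes are entire edges. The search takes constant time per live triple.
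\end{proof}

\subsection{Symmetric Differences}
The decision version of 3XOR is truly subquadratic~\cite{AVW,Maj}, but we need the exact count. We combine the standard reduction to set intersection~\cite{KPP,DSW} with the idea of Chan, Vassilevska Williams, and Xu~\cite{CVX} of translating by one known solution.

\begin{lemma}\label{lem:xor}
For some $\delta>0$, the triples in $E^3$ with $e_1\triangle e_2=e_3$ can be counted with bounded error in time $\Ot(N)+O(m^{2-\delta})$.
\end{lemma}
\begin{proof}
We may assume that $m$ is large. Give each vertex a uniformly random vector in $\F_2^d$, where $d=\lceil5\log_2m\rceil$, and map each edge to the sum over its vertices. A fixed non-empty set has sum zero with probability $2^{-d}$. So, with probability $1-O(m^{-2})$, the map is injective on $E$ and creates no false solution. It remains to count the solutions of $a+b=c$ in a set $A\subseteq\F_2^d$ of size $m$.

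Take $\alpha,\gamma$ from Theorem~\ref{thm:AVW}. Let $s$ be the largest power of two with $s^2\le m^\alpha$, and let $t$ be the largest power of four with $t\le s^{\gamma/2}$.

\medskip\noindent\emph{Batches.}
A \emph{batch} consists of $\Ot(m\sqrt t)$ subsets of a universe of size $s^2t$, together with $\Ot(m^2/s)$ pairs of these subsets. We can compute the intersection sizes of all these pairs in time $\Ot(m^2/t)$. Split the subsets into groups of $m$, and split the universe into $t$ parts of size $s^2$. Each choice of two groups and one part needs $\Ot(1)$ applications of Theorem~\ref{thm:AVW} with $n=m$ and $D=s^2$. The total time is $\Ot(t^2m^2/s^{2\gamma})\le\Ot(m^2/t)$.

With $\Ot(1)$ further batches we also find, with high probability, a common element of every intersecting pair~\cite{Sei}. For each of the $O(\log m)$ sampling rates $2^{-j}$, restrict the universe to each of $O(\log m)$ random samples. Some sample retains exactly one common element of the pair. Each bit of this element is read off by restricting further to the elements with that bit set.

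\medskip\noindent\emph{Queries.}
A \emph{cell} is the set of all vectors in $\F_2^d$ with a given prefix. Starting from $\F_2^d$, repeatedly halve every cell that contains more than $s$ elements of $A$. At most $m/s$ cells are halved at each depth. We obtain a partition into cells $C_1,\dots,C_R$ with $R=\Ot(m/s)$. Put $A_i=A\cap C_i$.

A \emph{query} is a triple $(c,i,j)$ with $c\in A$ and $(C_i+c)\cap C_j\ne\emptyset$. Its \emph{value} is $|(A_i+c)\cap A_j|$. The number of solutions is the sum of all values. A translate of a cell is a cell, and two cells are nested or disjoint. For fixed $c$, a query is thus determined by the smaller of its two cells. Hence there are at most $2Rm=\Ot(m^2/s)$ queries, and prefix searches list them within the same time bound.

\medskip\noindent\emph{Finding one solution per query.}
Choose a uniformly random linear map $g\colon\F_2^d\to\F_2^h\times\F_2^h$, where $2^h=s\sqrt t$. Write $g(c)=(c',c'')$. For each query $(c,i,j)$ we intersect
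\[g(A_i)+(c',0)\qquad\text{and}\qquad g(A_j)+(0,c'')\,.\]
At most $2R\cdot2^h=\Ot(m\sqrt t)$ sets occur, so this is a batch. If the intersection is empty, the value is $0$. Otherwise a common element gives, by table look-up, vectors $a\in A_i$ and $b\in A_j$ with $g(a+b+c)=0$.

If $a+b\ne c$, we compute the value directly in time $\Ot(s)$. For a fixed query, the probability that such a false pair exists is at most $s^2/2^{2h}=1/t$. The expected total cost of the direct computations is therefore $\Ot(m^2/t)$.

\medskip\noindent\emph{From one solution to the count.}
For each remaining query we know $a\in A_i$ and $b\in A_j$ with $a+b=c$. Its value is $|S_a\cap S_b|$, where we define $S_x=A_k+x$ for $x\in A_k$. There are only $m$ sets $S_x$, each of size at most $s$.

Call a vector \emph{popular} if it lies in more than $m/(st)$ of them. At most $s^2t$ vectors are popular, so one batch counts the popular elements of all required intersections. For each other vector, we enumerate the pairs of sets that contain it. This produces at most $ms\cdot m/(st)=m^2/t$ pairs, and sorting them gives the remaining contributions.

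The expected time is $\Ot(N+m^2/t)$, where $t=\Theta(m^{\alpha\gamma/4})$. We stop after a large constant multiple of this bound. By Markov's inequality, this proves the lemma for any $\delta<\alpha\gamma/4$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}
\subsection*{Upper bounds}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) A triple of edges has support $\V_{15}$ exactly if $e_1\uplus e_3=e_2$. So Lemma~\ref{lem:partition} lists each motif twice.

(b) We have $e_1\triangle e_2=e_3$ exactly if the support is contained in $\V_4=\{12,13,23\}$. Since edges are non-empty, at least two of these three regions then occur. Hence
\begin{equation}\label{eq:xor}
T_{\V_4}(G)=6\cdot\bigl(\motifs{\V_4}+\motifs{\V_{15}}\bigr)\,,
\end{equation}
and we apply Lemma~\ref{lem:xor} and part (a).

(c) The diagrams $\V_{17}$, $\V_{19}$, and $\V_{23}$ force $e_1=e_2\setminus e_3$, $e_3=e_1\cap e_2$, and $e_2=e_1\cup e_3$, respectively. For every ordered pair of edges, we compute the forced set, look it up in $E$, and test the support. We then divide by $a(\V)$. This takes time $\Ot(Nm)$.

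Within the same time we compute, for each edge $e$, the numbers $d^-(e)$ and $d^+(e)$ of edges that are proper subsets and proper supersets of $e$. The diagram $\V_{20}$ describes a chain, so $\motifs{\V_{20}}=\sum_ed^-(e)d^+(e)$. Two distinct proper supersets of $e$ are comparable, or incomparable with intersection $e$, or incomparable with a larger intersection. Therefore
\[\sum_e\binom{d^+(e)}2=\motifs{\V_{20}}+\motifs{\V_{19}}+\motifs{\V_{21}}\,,\]
which determines the count for $\V_{21}$.

(d) By Table~\ref{tab:diagrams}, each of these diagrams has an empty odd region and an empty even region. So Lemma~\ref{lem:mixed} applies to every term in Lemma~\ref{lem:expansion}.

(e) Each of these diagrams has at least two empty regions. So every term in Lemma~\ref{lem:expansion} is covered by Lemma~\ref{lem:mixed}, \ref{lem:twofour}, or~\ref{lem:sunflower}. Both bounds follow, since $m\le N\le rm$ and $2\le\omega\le6\omega/(\omega+3)\le(\omega+3)/2$.
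\end{proof}

\subsection*{Lower bounds}
For the equality in Theorem~\ref{thm:lower}(a), we have to reduce the number of vertices while preserving the exact count. For decision problems, such a reduction to Orthogonal Vectors was given by Gao, Impagliazzo, Kolokolova, and Williams~\cite{GIKW}.

\begin{lemma}\label{lem:dimension}
Let $U\subseteq Q$ and $\eps>0$. With error probability at most $1/m$, the number $T_U(G)$ can be computed from $O(1)$ instances of $\#3$-OV. Each has three lists of $m$ vectors of dimension $d=O(r^2m^\eps\log N)$ and can be built in time $\poly(d)\cdot m$.
\end{lemma}
\begin{proof}
Let $q=\lceil9r^2m^\eps\rceil$ and $t=\lceil4/\eps\rceil$. Choose independent uniformly random maps $h_1,\dots,h_t\colon V(G)\to[q]$. A map is \emph{good} for a triple $\vec e$ if it is injective on $e_1\cup e_2\cup e_3$. This fails with probability at most $\binom{3r}2/q\le m^{-\eps}$. With probability at least $1-1/m$, every triple in $E^3$ therefore has a good map. In that case
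\[T_U(G)=\sum_{\emptyset\ne S\subseteq[t]}(-1)^{|S|+1}\,T_{U,S}\,,\]
where $T_{U,S}$ counts the triples with support in $U$ for which all $h_s$ with $s\in S$ are good.

A \emph{box} is a condition of the form $P_1(e_1)\wedge P_2(e_2)\wedge P_3(e_3)$. Counting the triples that satisfy none of $d$ given boxes is an instance of $\#3$-OV with one coordinate per box. For $T_{U,S}$ we fix some $s_0\in S$ and use two kinds of boxes.
\begin{itemize}
\item For $s\in S$, $y\in[q]$, a bit position $\ell$, and $i,j\in[3]$, possibly equal: the edge $e_i$ contains a vertex of $h_s^{-1}(y)$ whose $\ell$-th bit is $0$, and $e_j$ contains one whose $\ell$-th bit is $1$.
\item For $y\in[q]$ and $J\in Q\setminus U$: for all $i\in[3]$, we have $y\in h_{s_0}(e_i)$ if and only if $i\in J$.
\end{itemize}
A triple avoids the boxes of the first kind exactly if all $h_s$ with $s\in S$ are good for it. In that case $h_{s_0}$ preserves its support, so it avoids the boxes of the second kind exactly if its support lies in $U$. There are $O(tq\log N)$ boxes in total.
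\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Parts (a) and (b) use the same encoding. Let $J$ be a region and let $A_1,A_2,A_3\subseteq\{0,1\}^d$. Obtain $E_i$ from $A_i$ by replacing each vector $a$ with $\{v\mid a_v=1\}$ if $i\in J$, and with $\{v\mid a_v=0\}$ if $i\notin J$. Then a vertex $v\in[d]$ lies in region $J$ of a triple exactly if all three vectors are $1$ in coordinate $v$.

(a) Suppose that $\#3$-OV can be solved in time $O(d^Cm^c)$. Lemmas~\ref{lem:expansion} and~\ref{lem:dimension} give $\chi(\V)\le c+O(C\eps)$ for every $\eps>0$. Hence $\chi(\V)\le\ov_3$.

Conversely, each of $\V_1,\V_7,\V_8,\V_{14}$ contains a separating set $U=Q\setminus\{J\}$. Under the encoding for $J$, the number of orthogonal triples is $T_U(E_1,E_2,E_3)$. Lemma~\ref{lem:isolation} gives $\ov_3\le\chi(\V)$.

(b) By Table~\ref{tab:diagrams}, the diagrams $\V_{12},\V_{13},\V_{21}$ contain $\V_{19}$, the diagram $\V_{22}$ contains $\V_{20}$, and $\V_{10},\V_{24}$ contain $\V_{23}$. Apart from $\V_4$, $\V_{15}$, and $\V_{16}$, every diagram not just mentioned contains $\V_{17}$. So $\V$ contains one of the following separating sets $U$, for which we choose a region $J$ and an index $l$:
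\[
\begin{array}{c|ccccc}
U&\V_{16}&\V_{17}&\V_{19}&\V_{20}&\V_{23}\\\hline
J&1&2&12&2&2\\
l&3&1&3&3&2
\end{array}
\]
In each case, $J$ is the only forbidden region $J'$ with $J'\cap\{l\}=J\cap\{l\}$.

Given an instance of $\#2$-OV, let $A_l$ consist of the all-ones vector, and let the other two lists be the given ones. Under the encoding for $J$, the only member of $E_l$ is $[d]$ if $l\in J$, and $\emptyset$ otherwise. So $J$ is the only forbidden region in which a vertex can lie. Hence $T_U(E_1,E_2,E_3)$ is the number of orthogonal pairs, and Lemma~\ref{lem:isolation} gives $\ov_2\le\chi(\V)$.

(c) Let $H$ be a graph with $m$ edges and no isolated vertices. Name its vertices by distinct subsets of $[\ell]$, where $\ell=\lceil\log_2(2m)\rceil$. We write subsets of three disjoint copies of $[\ell]$ as triples, and we set
\[E_1=\{(a,\emptyset,c)\}\,,\qquad E_2=\{(a,b,[\ell])\}\,,\qquad E_3=\{(\emptyset,b,[\ell]\setminus c)\}\,.\]
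Here $(a,c)$, $(a,b)$, and $(b,c)$ range over the ordered pairs of adjacent vertices. We have $e_1\uplus e_3=e_2$ exactly if the two occurrences of each of $a$, $b$, and $c$ agree. So $T_{\V_{15}}(E_1,E_2,E_3)$ is six times the number of triangles of $H$. All sets have size $O(\log m)$, and Lemma~\ref{lem:isolation} gives $\tri\le\chi(\V_{15})$.

If we identify vectors with sets, then \#3XOR asks for $T_{\V_4}(A_1,A_2,A_3)$. So Lemma~\ref{lem:isolation} gives $\xor\le\chi(\V_4)$. Conversely, the random map at the start of the proof of Lemma~\ref{lem:xor} turns $T_{\V_4}(G)$ into an instance of \#3XOR of dimension $O(\log m)$. Moreover, $e_1\uplus e_3=e_2$ holds exactly if $e_1\triangle e_3=e_2$ and $|e_1|+|e_3|=|e_2|$. Grouping the edges by size, we therefore obtain $\motifs{\V_{15}}$ from at most $r^2$ such instances. Thus $\chi(\V_{15})\le\xor$, and~\eqref{eq:xor} yields $\chi(\V_4)\le\xor$.
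\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The algorithms are given by Theorem~\ref{thm:upper}, and the diagrams with at most one empty region are $\V_1,\V_7,\V_8,\V_{14}$. For the converse directions, $\ov_3=3$ implies $\ov_2=2$. Since $N\le rm$, an algorithm with running time $O(N^c)$, where $c\ge1$, shows that $\chi(\V)\le c$. The claims now follow from Theorem~\ref{thm:lower}(a) and (b).
\end{proof}

\end{document}
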